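\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cl}{c\ell}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\title[Callias operators with degenerate potentials]{An elementary proof of
the index theorem for Callias operators with degenerate potentials}
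\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kottke's index theorem for Dirac operators on asymptotically conic manifolds,
with a potential that degenerates at infinity, is derived from one a priori
estimate and one cut-and-paste argument. No pseudodifferential calculus is
used, and the classical Callias formula comes out as a special case. The proof
also supplies a term missing from the original symmetry law for the defect
index.
\end{abstract}
\maketitle

\section*{Introduction}
{\renewcommand{\theequation}{I.\arabic{equation}}

Callias \cite{Ca} showed that a Dirac operator $D$ on an odd dimensional
Euclidean space becomes Fredholm when one adds a suitable skew-adjoint
potential $\Phi$, invertible at infinity, and that the index can be read off at
infinity. This was extended to other manifolds in \cite{An,Ra,Bu,Ko11}. The
potentials in the deformation theory of monopoles are not invertible at
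infinity, and Kottke \cite{Ko} proved a version of the theorem in which they
may have a nullspace there. It is applied to monopole moduli spaces in
\cite{Ko15,Men}.

The proof in \cite{Ko} builds a parametrix from the b and scattering calculi.
It then deforms the potential to an invertible one, follows the parametrix and
the traces of its errors through a third calculus developed for the purpose,
and finally appeals to the classical theorem. We know of no other proof in this
generality. The one given here uses interior elliptic estimates, the Rellich
and Sobolev embeddings, the Fourier transform in one variable, and the basic
theory of compact and Fredholm operators. No index theorem is assumed.

Let $X$ be a compact $n$-manifold with boundary $Y$ and boundary defining
function $x$. Its metric is \emph{asymptotically conic}:
$g=x^{-4}dx^2+x^{-2}h$ near $Y$, where $h$ is smooth and restricts to a metric
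on $Y$. We consider $P=D+\Phi$ on a Clifford module $V$; the hypotheses on $P$
and the spaces $\cH^{\alpha,\beta,k,l}$ are recalled in \S\ref{S:setting}.
According to the sign of $-i\Phi$,
\[
  V|_Y=V_0\oplus V_1,\qquad V_1=V_+\oplus V_-,
\]
and $D$ induces graded Dirac operators $\eth_0,\eth_+,\eth_-$ on these bundles,
with grading $\gamma=i\cl(x^2\pa_x)$. Let $D_0$ be the $V_0$ block of $D$ and
$\wt D_0=x^{-(n+1)/2}D_0x^{(n-1)/2}$. Replacing $x\pa_x$ by $\lambda$ and
setting $x=0$ gives the \emph{indicial family}, which has the form
\[
  I(\wt D_0,\lambda)=i\gamma(A-\lambda)
\]
for an elliptic operator $A$ on $Y$. The \emph{indicial roots} are the
eigenvalues of $A$. Put $\Lambda=\re\spec A$. For $s\in\Lambda$, let $m(s)$ be
the total algebraic multiplicity of the roots with real part $s$, and $\ord(s)$
the highest order of a pole of $(A-\lambda)^{-1}$ among them.

\begin{mainthm}
Let $P=D+\Phi$ be a Callias-type operator on $X$ and $k\geq0$ an integer.
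\begin{enumerate}
\item[(a)] $P$ has a bounded extension
\begin{equation}\label{E:ext}
  P:\cH^{\alpha-1/2,\beta,k,1}(X;V)\to\cH^{\alpha+1/2,\beta,k,0}(X;V)
\end{equation}
whenever $|\alpha-\beta|\leq1/2$, and for all $\alpha,\beta$ if $P$ is block
diagonal near $Y$.
\item[(b)] The set $\Lambda$ is discrete, and \eqref{E:ext} is Fredholm when
$\beta=\alpha+1/2$ and $\alpha\notin\Lambda$.
\item[(c)] Its index is then independent of $k$ and equals
\begin{equation}\label{E:index}
  \ind(P,\alpha)=\ind(\eth^+_+)+\defect(\alpha).
\end{equation}
The integer $\defect(\alpha)$ is determined by the Hermitian bundle $V_0\to Y$
and the indicial family. For $a<b$ outside $\Lambda$,
\begin{equation}\label{E:jump}
  \defect(a)-\defect(b)=\sum_{s\in\Lambda\cap(a,b)}m(s).
\end{equation}
If $D$ is formally self-adjoint, then $\Lambda=-\Lambda$ and
\begin{equation}\label{E:sym}
  \defect(\alpha)+\defect(-\alpha)=\ind(\eth_0^+).
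\end{equation}
\item[(d)] Each $u$ in the nullspace of this Fredholm extension is smooth in
the interior and polyhomogeneous at $Y$. With
$r=\min\{s\in\Lambda:s>\alpha\}$, its components in $V_0$ and $V_1$ satisfy
\[
  u_j=O\big(x^{r+j+(n-1)/2}\,|\log x|^{\ord(r)-1}\big),\qquad j=0,1.
\]
If there is no such $r$, then $u$ vanishes to infinite order.
\end{enumerate}
\end{mainthm}

This is the main theorem of \cite{Ko}, under slightly weaker hypotheses and
with one logarithm fewer in (d). It departs from the wording in the
introduction of that paper at three further points. Appendix~\ref{S:examples}
shows that at each of them the original wording fails in general.

First, (a) is announced there for all $\alpha,\beta$. The range above is the
one proved in \cite[\S2.3]{Ko}. Second, the roots are treated there as real and
the poles as simple. When they are, $\Lambda$ is the b-spectrum and
$m(s)=\dim\Null I(\wt D_0,s)$, so \eqref{E:jump} is the announced jump formula.
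In general $m(s)$ is the dimension of the formal nullspace, as in
\cite[\S3.3]{Ko}. Third, \eqref{E:sym} is stated in \cite{Ko} with zero on the
right. \emph{That statement holds if and only if $\ind(\eth_0^+)=0$.} It is
derived in \cite[\S3.2]{Ko} for $V_0=V|_Y$, where this index vanishes by
cobordism invariance, but it does not carry over to a general $V_0$. Together,
\eqref{E:jump} and \eqref{E:sym} determine the defect for self-adjoint $D$:
\[
  \defect(\pm\alpha)=\tfrac12\ind(\eth^+_0)\mp\tfrac12
  \sum_{s\in\Lambda,\ |s|<\alpha}m(s),\qquad 0<\alpha\notin\Lambda.
\]

The method is easiest to see in the variable $t=-\log x$. After rescaling, $P$
is a Dirac-type operator on a manifold with a cylindrical end, plus the
unbounded potential $e^t\Phi$. The hybrid Sobolev space in (b) is just the
natural domain of this sum, so a single estimate gives both regularity and the
Fredholm property. For the index, we compare with a self-adjoint Dirac operator
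plus the constant potential $-i$, which is invertible. Exchanging the ends of
the two operators moves the whole index to the cylinder $\R\times Y$, where the
splitting $V_+\oplus V_-\oplus V_0$ is global. A scalar ordinary differential
equation shows that the first two summands contribute $\ind(\eth_+^+)$ and $0$.
The third contributes the defect.

The ingredients have precedents. Giving $V_0$ a negative imaginary potential,
and defining the defect as an index on a cylinder, are Kottke's ideas, and he
remarks in \cite[\S3.1]{Ko} that his theorem can be viewed as a gluing formula.
Reduction to a cylinder followed by separation of variables is Anghel's method
\cite{An} for invertible potentials. The exchange of ends is a relative index
theorem in the sense of Gromov and Lawson \cite{GL}, and we prove it with the
rotation used by Bunke \cite{Bu}; see also \cite{Fr}. Lemma~\ref{L:ode} and its
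use for jumps and expansions are classical \cite{AN,LM,Mel}. Related Fredholm
results have been obtained without microlocal methods by Fadel, Nagy and
Oliveira \cite{FNO} for monopoles, and by Foscolo, Haskins and Nordstr\"om
\cite{FHN} on asymptotically locally conical manifolds.

In \S\ref{S:bkg} we fix the setting and treat constant coefficient equations on
a cylinder. The estimate and parts (a), (b) and (d) are in \S\ref{S:fred}, and
part (c) is in \S\ref{S:index}.
}

\section{Background}\label{S:bkg}

\subsection{Operators and Sobolev spaces}\label{S:setting}
The \emph{b vector fields} on $X$ are those tangent to $Y$, and the
\emph{scattering vector fields} are their multiples by $x$. Let $V\to X$ be a
smooth Hermitian Clifford module for the scattering tangent bundle, with
$\cl(e)^*=-\cl(e)$ and $\cl(e)^2=-|e|_g^2$. Half-densities are trivialized by
$g$ and omitted.

A section is \emph{polyhomogeneous} if it is smooth in the interior and has an
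asymptotic expansion at $Y$, stable under b derivatives, in terms
$x^z(\log x)^j\phi(y)$ with $\phi$ smooth. It is \emph{bounded polyhomogeneous}
if every term has $z>0$ or $z=j=0$. We call $P=D+\Phi$ a \emph{Callias-type
operator} if the following hold.
\begin{enumerate}
\item[(H1)] $D=D'+xW$, where $W$ is an endomorphism, $D'=\cl\circ\nabla$ is a
formally self-adjoint Dirac operator, and $\nabla$ is the lift of a b
connection. Both $W$ and the b connection forms are bounded polyhomogeneous.
Thus $x^{-1}D$ is a first order operator in b derivatives with bounded
polyhomogeneous coefficients.
\item[(H2)] $\Phi$ is a bounded polyhomogeneous skew-Hermitian endomorphism.
Its boundary value $\Psi=\Phi|_Y$ has constant rank and commutes with Clifford
multiplication. Its kernel and range are $V_0$ and $V_1$.
\item[(H3)] The splitting $V_0\oplus V_1$ is extended smoothly to a collar,
where all blocks of $\Phi$ other than $V_1\to V_1$ are $O(x^{1+\epsilon})$ for
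some $\epsilon>0$.
\end{enumerate}
These follow from conditions (C1)--(C3) and (C5) of \cite{Ko}. We need neither
the decay condition (C4) on the connection nor that $n$ be odd.

Let $H^{k,l}_{\rm b,sc}$ consist of the sections which remain in
$L^2(d\mathrm{vol}_g)$ after up to $k$ b derivatives and $l$ scattering
derivatives. A section $u\in H^{k+l}_{\rm loc}$ belongs to
$\cH^{\alpha,\beta,k,l}(X;V)$ if, near $Y$,
\[
  u_0\in x^\alpha H^{k+l,0}_{\rm b,sc},\qquad u_1\in x^\beta H^{k,l}_{\rm b,sc}.
\]

Let $e_1,\dots,e_{n-1}$ be a local orthonormal frame on $Y$. The endomorphisms
$\cl(xe_j)$ anticommute with the Hermitian involution $\gamma=i\cl(x^2\pa_x)$.
By (H2), they and $\gamma$ preserve $V_0$, $V_+$ and $V_-$. Fix a formally
self-adjoint operator
\[
  \eth=\eth_0\oplus\eth_+\oplus\eth_-,\qquad \eth\gamma=-\gamma\eth,
\]
with the principal part of $\sum_j\cl(xe_j)\nabla_{e_j}$. To get one, discard
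the unwanted blocks of this sum, which have order zero, and symmetrize. A
superscript $\pm$ denotes restriction to $\{\gamma=\pm1\}$. The principal
symbol of $\eth^+_+$ is a constant multiple of that of the operator $\pa^+_+$
in \cite{Ko}, so their indices agree.

\subsection{Cylindrical ends}
Let $M$ be a manifold which outside a compact set is $(t_0,\infty)\times Y$,
with $Y$ closed and possibly disconnected. On this end we put $x=e^{-t}$ and
use bundles, splittings, metrics and connections of product type, the
connections preserving the splittings. We write $H^k$ for the resulting Sobolev
spaces, $H^\infty=\bigcap_kH^k$, and $\norm{\cdot}$ for the $L^2$ norm.
Coefficients are called \emph{bounded} if all their derivatives are bounded as
well. Fix a smooth $\chi:\R\to[0,1]$, equal to $0$ for $t\leq0$ and to $1$ for
$t\geq1$, and let $\chi_R(t)=\chi(t-R)$.

We need two such manifolds. One is $Z=\R\times Y$, with $-t$ as the coordinate
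on its left end. The other is the interior of $X$, where we identify $V$ on the
collar with the pullback of $V|_Y$, smoothly and respecting $V_0\oplus V_1$.
The given Hermitian metric and the density $x^nd\mathrm{vol}_g$ differ from the
product ones by $x$ times bounded terms, so they define the same spaces.

Let $\cP$ be the space of finite sums of terms $x^z(\log x)^j\phi(y)$. By
Sobolev embedding, a section is polyhomogeneous at $Y$ exactly when it lies in
$\cP+x^aH^\infty$ near $Y$ for every $a$.

\subsection{Constant coefficients}
Let $A$ be a first order elliptic operator on $Y$ which differs from a formally
self-adjoint one by an endomorphism. Let $F(a,b)$ be the space of sections
$e^{-tA}\phi$, with $\phi$ in the sum of the generalized eigenspaces for
$a<\re\lambda<b$. Each is a sum of terms $x^\lambda p_\lambda(t)$, where
$p_\lambda$ is a polynomial of degree less than the order of the pole of the
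resolvent at $\lambda$. Near $t=+\infty$ these sections lie in $x^aH^\infty$,
and only the zero section lies in $x^bL^2$.

\begin{lem}\label{L:ode}
The operator $A$ has compact resolvent and finitely many eigenvalues in each
vertical strip. Let $a<b$ lie outside $\re\spec A$.
\begin{enumerate}
\item[(a)] $\pa_t+A:x^aH^{k+1}(Z)\to x^aH^k(Z)$ is an isomorphism.
\item[(b)] If $v\in x^aH^{k+1}$ and $(\pa_t+A)v\in x^bH^k$ near $t=+\infty$,
then $v\in F(a,b)+x^bH^{k+1}$ there.
\item[(c)] $\pa_t+A$ maps $\cP$ onto $\cP$.
\end{enumerate}
\end{lem}
\begin{proof}
Comparison with the self-adjoint operator by a Neumann series shows that, for
large $|\im\lambda|$, the inverse $(A-\lambda)^{-1}$ exists and has norm
$O(|\im\lambda|^{-1})$ on $L^2$. By ellipticity it maps $L^2$ to $H^1$,
uniformly for such $\lambda$ in a vertical strip. This gives the first
assertion. With Plancherel's theorem it also shows that
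\[
  K_af=\frac1{2\pi i}\int_{\re\lambda=a}x^\lambda(A-\lambda)^{-1}\hat f(\lambda)
  \,d\lambda,\qquad \hat f(\lambda)=\int_\R x^{-\lambda}f\,dt,
\]
is the inverse in (a) for $k=0$. Interior elliptic estimates, summed over unit
intervals in $t$, give the other $k$.

For $f\in C_c^\infty(Z)$, the difference $K_af-K_bf$ is a sum of residues. It
takes values in the generalized eigenspaces with $a<\re\lambda<b$ and is
annihilated by $\pa_t+A$, so it lies in $F(a,b)$. As $F(a,b)$ is finite
dimensional, this extends by density to $f\in x^aL^2\cap x^bL^2$. To obtain
(b), take $f=(\pa_t+A)(\chi_Rv)$, so that $K_af=\chi_Rv$.

For (c), a preimage of $x^z(\log x)^j\phi$ is
$j!\Res_{\lambda=z}\big[x^\lambda(\lambda-z)^{-j-1}(A-\lambda)^{-1}\phi\big]$.
\end{proof}

\section{Fredholm extensions}\label{S:fred}

\subsection{Admissible operators}
The following class contains the rescaled operator $P$ and all the operators
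with which we compare it.

\begin{defn}\label{D:adm}
A first order elliptic operator $L$ on $V\to M$ is \emph{admissible} if on the
end, for an orthogonal splitting $V=V_0\oplus V_1$ and some $0<\delta\leq1$,
\begin{equation}\label{E:adm}
  L=S+B+e^t\Psi+e^{-\delta t}(Q+e^t\Theta),\qquad S=i\gamma\pa_t+\eth,
\end{equation}
where $\gamma,\eth,B,\Psi$ are independent of $t$ and
\begin{itemize}
\item $\gamma$ is a Hermitian involution, $\eth$ is a formally self-adjoint
elliptic operator on $Y$ anticommuting with $\gamma$, and both preserve the
splitting;
\item $B$ is an endomorphism, with blocks $B_{ij}:V_j\to V_i$;
\item $\Psi$ is an invertible skew-Hermitian endomorphism of $V_1$ commuting
with the principal symbol of $S$;
\item $Q$ is a first order operator and $\Theta$ an endomorphism of $V_1$, both
with bounded coefficients.
\end{itemize}
Here $\Psi$ and $\Theta$ act by zero on $V_0$, and the rank of $V_0$ may differ
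between components of $Y$. The domains of $L$ are
\[
  E^k=\{v\in H^{k+1}:e^tv_1\in H^k\text{ on the end}\}.
\]
Put $A=-i\gamma(\eth_0+B_{00})$, so that the $V_0$ block of $S+B$ is
$i\gamma(\pa_t+A)$. We call $L$ \emph{noncritical} if $0\notin\re\spec A$.
\end{defn}

The map $L:E^k\to H^k$ is bounded, and $C_c^\infty$ is dense in $E^k$. Since
$-i\gamma\eth_0$ is formally self-adjoint, Lemma~\ref{L:ode} applies to $A$.
To be noncritical means that $\eth_0+\tau\gamma+B_{00}$ is invertible for all
real $\tau$. This holds in particular when $i(B_{00}-B_{00}^*)$ is definite.
The formal adjoint $L^*$ is admissible, with $B^*$ and $-\Psi$ in place of $B$
and $\Psi$, and it is noncritical if $L$ is. Finally,
\[
  L_\alpha=x^{-\alpha}Lx^\alpha
\]
is admissible, with $B-i\alpha\gamma$ and $A-\alpha$ in place of $B$ and $A$.

\begin{prop}\label{P:fred}
Let $L$ be admissible.
\begin{enumerate}
\item[(a)] If $v\in L^2$ and $Lv\in H^k$, then $v\in E^k$.
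\item[(b)] If $L$ is noncritical, then $L:E^k\to H^k$ is Fredholm, with index
\[
  \ind L=\dim\Null_{L^2}(L)-\dim\Null_{L^2}(L^*).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Suppose first that $L$ is noncritical. We claim that for some compact
$K\subset M$,
\begin{equation}\label{E:est}
  \norm v_{E^0}\leq C\big(\norm{Lv}+\norm v_{L^2(K)}\big),\qquad v\in E^0.
\end{equation}
By density, a cutoff and the interior estimate, it is enough to prove
$\norm v_{E^0}\leq C\norm{Lv}$ for $v\in C_c^\infty(\{t>R\})$ with $R$ large.
The constants below do not depend on $R$. Lemma~\ref{L:ode}(a) gives
$\norm{v_0}_{H^1}\leq C\norm{(S+B_{00})v_0}$. On $V_1$, integration by parts
gives
\[
  \norm{(S+e^t\Psi)v_1}^2=\norm{\pa_tv_1}^2+\norm{\eth v_1}^2
  +\norm{e^t\Psi v_1}^2+\langle[S,e^t\Psi]v_1,v_1\rangle.
\]
The commutator is an endomorphism of size $O(e^t)$, so the last term is at most
$Ce^{-R}\norm{e^tv_1}^2$ in absolute value. Hence
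$\norm{v_1}_{E^0}\leq C\norm{(S+e^t\Psi)v_1}$ for large $R$. The remaining
terms of $Lv$ are $B_{10}v_0$ and $Bv_1+e^{-\delta t}(Qv+e^t\Theta v_1)$, and
the latter has norm at most $Ce^{-\delta R}\norm v_{E^0}$. Therefore
\begin{align*}
  \norm{v_0}_{H^1}&\leq C\norm{Lv}+Ce^{-\delta R}\norm v_{E^0},\\
  \norm{v_1}_{E^0}&\leq C\norm{Lv}+Ce^{-\delta R}\norm v_{E^0}+C\norm{v_0}.
\end{align*}
Substitute the first line into the second, add, and take $R$ large. This proves
\eqref{E:est}.

(a) For any admissible $L$, the operator $L-ic$ is noncritical when $c$ is
large. Thus $\norm v_{E^0}\leq C(\norm{Lv}+\norm v)$ on $E^0$. If
$v,Lv\in L^2$, then $v\in H^1_{\rm loc}$ and this inequality applies to
$(1-\chi_R)v$. The commutators $[L,\chi_R]$ are uniformly bounded, so letting
$R\to\infty$ gives $v\in E^0$.

For $k\geq1$ we use induction, so $v\in E^{k-1}$. Let $\xi$ be a vector field
which is translation invariant on the end. Then $[L,\nabla_\xi]$ is a first
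order operator with bounded coefficients plus $e^t$ times a bounded
endomorphism of $V_1$. It therefore maps $E^{k-1}$ to $H^{k-1}$. So
$\nabla_\xi v\in L^2$ and $L\nabla_\xi v\in H^{k-1}$, whence
$\nabla_\xi v\in E^{k-1}$. As $\xi$ is arbitrary, $v\in E^k$.

(b) By \eqref{E:est} and Rellich's theorem, $L:E^0\to L^2$ has closed range and
finite dimensional nullspace, and so does $L^*$. The orthogonal complement of
$L(E^0)$ is $\Null_{L^2}(L^*)$. By (a), both $L^2$ nullspaces lie in every
$E^k$, and $L(E^k)=H^k\cap L(E^0)$. Hence both are finite dimensional, and
$H^k=L(E^k)\oplus\Null_{L^2}(L^*)$.
\end{proof}

\subsection{Callias-type operators}\label{S:reduce}
Now let $P$ satisfy (H1)--(H3), and set
\[
  L=x^{-(n+1)/2}Px^{(n-1)/2}=\wt D+e^t\Phi .
\]
The coefficients of $\wt D$ in the variables $(t,y)$ are bounded
polyhomogeneous. Each is therefore its boundary value plus $x^\delta$ times a
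bounded polyhomogeneous function, for small $\delta>0$. Since
$\cl(x^2\pa_x)\,x\pa_x=i\gamma\pa_t$ at $Y$, the boundary values form an
operator $S+B$. By (H2) and (H3), $L$ is then admissible, with $\Psi=\Phi|_Y$
and with $Q,\Theta$ bounded polyhomogeneous. Its operator $A$ is the one in the
introduction. If $D$ is formally self-adjoint, then so is $\wt D$ for the
density $x^nd\mathrm{vol}_g$, and letting $t\to\infty$ shows that $B$ is
Hermitian.

\begin{proof}[Proof of parts \textup{(a)} and \textup{(b)} of the Theorem]
We have $H^{k,0}_{\rm b,sc}=x^{n/2}H^k$ and
$H^{k,1}_{\rm b,sc}=x^{n/2}(H^k\cap x^{-1}H^{k+1})$. So the substitutions
$u=x^{(n-1)/2}v$ and $Pu=x^{(n+1)/2}Lv$ turn \eqref{E:ext} into the map given
near $Y$ by
\[
  L:x^\alpha H^{k+1}(V_0)\oplus x^{\beta-1/2}E^k(V_1)\to
  x^\alpha H^k(V_0)\oplus x^{\beta-1/2}H^k(V_1).
\]
The diagonal blocks are bounded for all $\alpha,\beta$. The principal symbol of
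$L$ is smooth up to $Y$ and diagonal there. Hence each off-diagonal block is a
bounded bundle map plus $x$ times a first order operator with bounded
coefficients. The block $V_0\to V_1$ is thus bounded if $\alpha\geq\beta-1/2$.
The block $V_1\to V_0$ maps $E^k$ to $xH^k$, so it is bounded if
$\beta+1/2\geq\alpha$. This proves (a).

The set $\Lambda$ is discrete by Lemma~\ref{L:ode}. For $\beta=\alpha+1/2$ the
map above is conjugate to $L_\alpha:E^k\to H^k$, which is noncritical when
$\alpha\notin\Lambda$. Proposition~\ref{P:fred} gives (b), and shows that
$\ind(P,\alpha)=\ind L_\alpha$ is independent of $k$.
\end{proof}

\begin{proof}[Proof of part \textup{(d)}]
Let $u=x^{(n-1)/2}v$ be in the nullspace. Proposition~\ref{P:fred}(a), applied
to $L_\alpha$, shows that $v$ is smooth and that
$w=(v_0,x^{-1}v_1)$ lies in $x^\alpha H^\infty$. Here and below we work near
$Y$. By \eqref{E:adm}, the two components of $Lv=0$ read
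\begin{equation}\label{E:system}
  (\pa_t+A)w_0=x^\delta Q_0w,\qquad w_1=-\Psi^{-1}B_{10}w_0+x^\delta Q_1w,
\end{equation}
where $Q_0,Q_1$ are first order operators with bounded polyhomogeneous
coefficients.

Let $a<b\leq a+\delta$, with $a,b\notin\Lambda$. If $w\in x^aH^\infty$, then
Lemma~\ref{L:ode}(b) gives $w_0\in F(a,b)+x^bH^\infty$. As long as
$\alpha\leq a<b<r$ we have $F(a,b)=0$, and the second equation gives
$w\in x^bH^\infty$. If there is no $r$, this continues indefinitely and $u$
vanishes to infinite order. Otherwise, after finitely many steps we may take
$\Lambda\cap(a,b)=\{r\}$. Then $w_0$, and hence $w_1$, is
$O(x^r|\log x|^{\ord(r)-1})$. These are the stated bounds, because
$u_j=x^{j+(n-1)/2}w_j$.

For the full expansion, suppose $w\in\cP+x^aH^\infty$. Then
$x^\delta Q_jw\in\cP+x^bH^\infty$. By Lemma~\ref{L:ode}(c) there is $p\in\cP$
with $(\pa_t+A)(w_0-p)\in x^bH^\infty$. Also $w_0-p\in x^{a'}H^\infty$ for some
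$a'<b$ outside $\Lambda$. By Lemma~\ref{L:ode}(b), $w_0\in\cP+x^bH^\infty$, and
by \eqref{E:system} the same holds for $w_1$. We can always choose
$b>a+\delta/2$, so by induction $w$ is polyhomogeneous.
\end{proof}

\section{The index formula}\label{S:index}

\subsection{Exchanging ends}
Fix $S=i\gamma\pa_t+\eth$. By a \emph{model potential} we mean an endomorphism
$G=B+e^t\Psi$, as in Definition~\ref{D:adm} for some splitting, such that $S+G$
is noncritical at $t=+\infty$. It is \emph{constant} if $V_1=0$, as for
$G=\pm i$. For a constant model potential $G$ and any model potential $G'$,
define on $Z$
\[
  T(G,G')=S+(1-\chi)G+\chi G',\qquad \iota(G,G')=\ind T(G,G').
\]
This operator is admissible and noncritical at both ends, so its index is
defined by Proposition~\ref{P:fred}.

\begin{lem}\label{L:glue}
Let $G,G'$ be as above. Let $N,N'$ be noncritical admissible operators on $M$
with the same principal symbol. Suppose that they equal $S+G$ and $S+G'$,
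respectively, on an end $(R,\infty)\times Y$, and that they agree on any
remaining ends. Then
\[
  \ind N'=\ind N+\iota(G,G').
\]
\end{lem}
\begin{proof}
Regard $(R,\infty)\times Y$ as a subset of both $M$ and $Z$. Let
$\theta=\frac\pi2\chi_R$ there, and $\theta=0$ elsewhere. For sections $v$ on
$M$ and $w$ on $Z$, put
\[
  U(v,w)=(v\cos\theta-w\sin\theta,\ v\sin\theta+w\cos\theta).
\]
This is a unitary operator on $L^2(M)\oplus L^2(Z)$. It is the identity off the
common end, and $U(v,w)=(-w,v)$ for $t>R+1$. It therefore also maps the domain
$E^0$ of $N'\oplus(S+G)$ isomorphically onto that of $N\oplus T(G,G')$.
Consider
\[
  U\big(N'\oplus(S+G)\big)-\big(N\oplus T(G,G')\big)U.
\]
This has order zero, since the principal symbols agree and the entries of $U$
are scalar. It vanishes far out on every end. By Rellich's theorem it is
compact, so the two direct sums have the same index. Finally, $S+G$ is
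invertible on $Z$ by Lemma~\ref{L:ode}(a).
\end{proof}

\subsection{The model of full rank}

\begin{lem}\label{L:scalar}
We have $\iota(-i,i)=\iota(-i,ie^t)=\ind(\eth^+)$ and $\iota(-i,-ie^t)=0$.
\end{lem}
\begin{proof}
In each case $T=S+if(t)$ with $f$ a real function. The operator $\eth$
anticommutes with the symmetric operator $i\gamma\pa_t$ and commutes with the
skew operator $if$. Hence
\[
  \norm{Tv}^2=\norm{\eth v}^2+\norm{(\gamma\pa_t+f)v}^2
\]
on $C_c^\infty$, and so on $E^0$. The nullspace of $T$ thus consists of the
square integrable sections of the form
\[
  e^{-q(t)}\phi^++e^{q(t)}\phi^-,\qquad \phi^\pm\in\Null(\eth^\pm),\quad
  q(t)=\int_0^tf.
\]
For $T^*=S-if$, replace $q$ by $-q$. In the first two cases $q\to+\infty$ at
least linearly at both ends. Then $\Null(T)\cong\Null(\eth^+)$ and
$\Null(T^*)\cong\Null(\eth^-)$. In the third case $e^q$ and $e^{-q}$ each grow
at one end, and both nullspaces vanish.
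\end{proof}

\subsection{The model of zero rank}
Return to the data of \S\ref{S:reduce}, and work on the bundle $V_0$ over $Z$.
For $\alpha\notin\Lambda$, the endomorphism $G_\alpha=B_{00}-i\alpha\gamma$ is
a constant model potential. Define
\begin{equation}\label{E:def}
  \defect(\alpha)=\iota(-i,G_\alpha).
\end{equation}
This involves only the Hermitian bundle $V_0\to Y$, the indicial family
$\eth_0+B_{00}-i\lambda\gamma$, and the choice of $\eth_0$. That choice is
immaterial, since a linear path between two choices gives a path of noncritical
operators.

\begin{prop}\label{P:defect}
The defect satisfies \eqref{E:jump}. If $B_{00}$ is Hermitian, then
$\Lambda=-\Lambda$ and \eqref{E:sym} holds.
\end{prop}
\begin{proof}
Let $T=S-i(1-\chi)+\chi B_{00}$ and $\rho(t)=\int_0^t\chi$. Then
$e^{a\rho}Te^{-a\rho}=T(-i,G_a)$, so $\defect(a)$ is the index of
\[
  T:e^{-a\rho}H^1\to e^{-a\rho}L^2.
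\]
By Lemma~\ref{L:ode}(b), the preimage of the dense subspace $e^{-b\rho}L^2$ is
$e^{-b\rho}H^1\oplus\chi F(a,b)$. A dense subspace maps onto the finite
dimensional cokernel. So the restriction
\[
  T:e^{-b\rho}H^1\oplus\chi F(a,b)\to e^{-b\rho}L^2
\]
has the same nullspace and cokernel. Its index is $\defect(b)+\dim F(a,b)$,
which proves \eqref{E:jump}.

If $B_{00}$ is Hermitian, then $G_\alpha^*=G_{-\alpha}$. Hence
$\Lambda=-\Lambda$, and $T(-i,G_{-\alpha})$ is the formal adjoint of
$T(i,G_\alpha)$. Proposition~\ref{P:fred}(b) gives
$\defect(-\alpha)=-\iota(i,G_\alpha)$. Now apply Lemma~\ref{L:glue} on $M=Z$ to
$N=T(-i,i)$ and $N'=T(-i,G_\alpha)$. With Lemma~\ref{L:scalar} it gives
\[
  \defect(\alpha)=\iota(-i,i)+\iota(i,G_\alpha)
  =\ind(\eth_0^+)-\defect(-\alpha).\qedhere
\]
\end{proof}

\subsection{Potentials of general rank}

\begin{proof}[Proof of part \textup{(c)} of the Theorem]
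Only \eqref{E:index} remains. We compare $L_\alpha$ with
\[
  J=\wt D'-i,\qquad \wt D'=x^{-(n+1)/2}D'x^{(n-1)/2},
\]
where $D'$ is the self-adjoint operator in (H1). By \S\ref{S:reduce}, $J$ is
admissible with $V_1=0$. Its limit is $S+B'-i$ with $B'$ Hermitian, so it is
noncritical. The operator $\wt D'$ is symmetric on $H^1$ for the given
Hermitian metric and the density $x^nd\mathrm{vol}_g$. The $L^2$ solutions of
$(\wt D'\mp i)v=0$ lie in $H^1$ by Proposition~\ref{P:fred}(a), and therefore
vanish. Hence $\ind J=0$.

On $V_0\oplus V_+\oplus V_-$ let $G'=G_\alpha\oplus ie^t\oplus(-ie^t)$. For
$0\leq s\leq1$ put
\[
  N_s=J+s\chi_R(S-i-J),\qquad N'_s=L_\alpha+s\chi_R(S+G'-L_\alpha).
\]
The common principal symbol of $J$ and $L_\alpha$ converges to that of $S$. So
for $R$ large, $N_s$ and $N'_s$ are elliptic, with equal principal symbols. The
limit of $N_s$ is $S+(1-s)B'-i$, which is noncritical. For $N'_s$, the $V_0$
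block of the limit is independent of $s$. Its coefficient of $e^t$ is
$(1-s)\Psi\pm is$ on $V_\pm$, which is invertible by the definition of
$V_\pm$. Thus each family is a norm continuous path of noncritical admissible
operators on a fixed domain, and has constant index.

For $t>R+1$ we have $N_1=S-i$ and $N_1'=S+G'$. By Lemma~\ref{L:glue},
\[
  \ind(P,\alpha)=\ind N_1'=\ind N_1+\iota(-i,G')=\iota(-i,G').
\]
The operator $T(-i,G')$ is a direct sum over $V_0$, $V_+$ and $V_-$. By
\eqref{E:def} and Lemma~\ref{L:scalar}, the summands have indices
$\defect(\alpha)$, $\ind(\eth^+_+)$ and $0$.
\end{proof}

\appendix
\section{Examples}\label{S:examples}
These examples are not used in the proof. They account for the three changes of
wording noted in the introduction. Each satisfies (C1)--(C5) of \cite{Ko} with
$D$ self-adjoint. The manifold is the radial compactification of $\R^3$, with
$x$ the inverse radius near infinity and with spinor bundle $\Sigma$.

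\begin{ex}[The symmetry law]\label{X:hopf}
Near infinity write the trivial bundle $\C^2$ as
$\mathcal L^{-1}\oplus\mathcal L$, where $\mathcal L$ is pulled back from the
line bundle of degree one on $S^2$. Give $\C^2$ a unitary connection which near
infinity is the sum of the homogeneous connections. Let $D$ be the Dirac
operator on $\Sigma\otimes\C^2$, and let $\Phi=0\oplus i$ near infinity. Then
$V_0=\Sigma\otimes\mathcal L^{-1}$. Polar coordinates show that $A$ is the
Dirac operator of $S^2$ twisted by $\mathcal L^{-1}$. It is self-adjoint and
has a one dimensional nullspace. So the defect jumps by $1$ at $\alpha=0$,
whereas an odd integer valued function can only jump there by an even number.
This agrees with \eqref{E:sym}, since $\ind(\eth_0^+)=\pm1$.
\end{ex}

\begin{ex}[The indicial roots]
Let $V=\Sigma$ and $\Phi=0$, and let $D$ be the Euclidean Dirac operator plus
$2x$. Then $A=-i\gamma(\eth+2)$, where $\eth$ has the eigenvalues $\pm j$,
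$j\geq1$, each of multiplicity $2j$. Since $A^2=\eth^2-4$, there are nonreal
roots $\pm i\sqrt3$. Moreover the root $0$ has algebraic multiplicity $8$,
while $\dim\Null(A)=4$.
\end{ex}

\begin{ex}[The weights]
In Example~\ref{X:hopf}, add $x^2(C-C^*)$ to $\Phi$ near infinity, where
$C:V_0\to V_1$ is a nonzero bundle map independent of $x$. Its two blocks are
bounded in \eqref{E:ext} only if $\alpha+3/2\geq\beta$ and
$\beta+2\geq\alpha+1/2$. So some restriction on $\alpha-\beta$ is needed in
part (a).
\end{ex}

\begin{thebibliography}{Ko15b}
\bibitem[AN63]{AN} S.~Agmon and L.~Nirenberg, \emph{Properties of solutions of
ordinary differential equations in Banach space}, Comm. Pure Appl. Math.
\textbf{16} (1963), 121--239.
\bibitem[An93]{An} N.~Anghel, \emph{On the index of Callias-type operators},
Geom. Funct. Anal. \textbf{3} (1993), 431--438.
\bibitem[Bu95]{Bu} U.~Bunke, \emph{A K-theoretic relative index theorem and
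Callias-type Dirac operators}, Math. Ann. \textbf{303} (1995), 241--279.
\bibitem[Ca78]{Ca} C.~Callias, \emph{Axial anomalies and index theorems on open
spaces}, Comm. Math. Phys. \textbf{62} (1978), 213--234.
\bibitem[FNO20]{FNO} D.~Fadel, \'A.~Nagy and G.~Oliveira, \emph{The asymptotic
geometry of $G_2$-monopoles}, arXiv:2009.06788.
\bibitem[FHN26]{FHN} L.~Foscolo, M.~Haskins and J.~Nordstr\"om, \emph{Complete
noncompact $G_2$-manifolds with ALC asymptotics}, arXiv:2604.14704.
\bibitem[Fr25]{Fr} M.~Fries, \emph{The relative index theorem and a
characterization of Fredholm operators}, arXiv:2511.06375.
\bibitem[GL83]{GL} M.~Gromov and H.~B. Lawson, \emph{Positive scalar curvature
and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES
\textbf{58} (1983), 83--196.
\bibitem[Ko11]{Ko11} C.~Kottke, \emph{An index theorem of Callias type for
pseudodifferential operators}, J. K-Theory \textbf{8} (2011), 387--417.
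\bibitem[Ko15a]{Ko} C.~Kottke, \emph{A Callias-type index theorem with
degenerate potentials}, Comm. Partial Differential Equations \textbf{40}
(2015), 219--264. References are to the text of arXiv:1210.3275.
\bibitem[Ko15b]{Ko15} C.~Kottke, \emph{Dimension of monopoles on asymptotically
conic 3-manifolds}, Bull. Lond. Math. Soc. \textbf{47} (2015), 818--834.
\bibitem[LM85]{LM} R.~B. Lockhart and R.~C. McOwen, \emph{Elliptic differential
operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
\textbf{12} (1985), 409--447.
\bibitem[Mel93]{Mel} R.~B. Melrose, \emph{The Atiyah--Patodi--Singer index
theorem}, A K Peters, 1993.
\bibitem[Men24]{Men} J.~Mendizabal, \emph{A hyper-K\"ahler metric on the moduli
spaces of monopoles with arbitrary symmetry breaking}, Ann. Global Anal. Geom.
\textbf{66} (2024), article 4.
\bibitem[Ra94]{Ra} J.~R{\aa}de, \emph{Callias' index theorem, elliptic boundary
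conditions, and cutting and gluing}, Comm. Math. Phys. \textbf{161} (1994),
51--61.
\end{thebibliography}
\end{document}
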